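\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\square}
\newcommand{\one}{\mathbf{1}}

\title[Sampling Lemmas for vector valued kernels]{Sampling Lemmas for vector valued kernels and the geometry of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fekete and Kunszenti-Kov\'acs left open whether the First Sampling Lemma of graph limit theory extends to kernels with values in an infinite dimensional space, and whether the Second Sampling Lemma extends to vector valued kernels. We answer both questions for the dual $\mc Z$ of an arbitrary separable Banach space $Z$. Let $\tau_k(E)$ be the largest expected norm of an average of $k$ randomly signed vectors from the unit ball of $E$. Up to absolute constants, the worst case error with which a $k$-sample reproduces the cuts of a bounded kernel is $\tau_k(\mc Z)$, and the worst case cut distance between kernel and sample is $\tau_{\lceil\log_2k\rceil}(Z)$. We obtain the exact orders for unbounded $L^p$ kernels as well.

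We then show that each of the two Sampling Lemmas, the Weak Regularity Lemma and the Inverse Counting Lemma holds uniformly if and only if $Z$ has nontrivial type, and holds for every individual kernel if and only if $Z$ does not contain $\ell_1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to the Weak Regularity Lemma of Frieze and Kannan \cite{FK}, every bounded matrix is within $\eps$ in the cut norm of a block matrix with $2^{O(\eps^{-2})}$ blocks. The metric theory of dense graph limits, developed by Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi in \cite{Borgs}, rests on this lemma and on two statements about a random $k$-sample of a bounded kernel. The First Sampling Lemma, which goes back to Alon, Fernandez de la Vega, Kannan and Karpinski \cite{Alon}, says that the sample has nearly the same cut norm as the kernel. The Second says that the sample is within $O((\ln k)^{-1/2})$ of the kernel in the cut distance. They lead to the Inverse Counting Lemma, and so to the equivalence of left-convergence and convergence in the cut distance.

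Much is known about the sharpness of these results for real kernels. The bound of Frieze and Kannan is optimal by work of Conlon and Fox \cite{CF}, and so is the order $(\ln k)^{-1/2}$, see Klopp and Verzelen \cite{KV}. For Max-Cut and dense constraint satisfaction problems, the sampling error was recently lowered from $k^{-1/4}$ to the optimal $k^{-1/2}$ by Bender and Krauthgamer \cite{BK} and by Bei and Wu \cite{BW}. The samples of an integrable real kernel converge almost surely, by a theorem of Borgs, Chayes, Cohn and Zhao \cite{BCCZ}.

Limits of edge-coloured graphs, multigraphs and decorated graphs are not real kernels, however. In the framework of Kunszenti-Kov\'acs, Lov\'asz and Szegedy \cite{KKLSz} they take values in a dual Banach space, usually a space of measures. Abraham, Delmas and Weibel \cite{ADW} proved sampling lemmas for measure valued kernels, using cut distances built from weak convergence of measures. The cut norm built from the norm of the Banach space was studied by Fekete and Kunszenti-Kov\'acs \cite{FKK}. After extending both Sampling Lemmas to real $L^p$ kernels with $p>2$, they showed that in any dual space the cut norm of a sample is unlikely to be much too small. They could bound it from above only in $\R^n$, with an estimate that requires $p$ to grow with $n$. They regarded the infinite dimensional case as out of reach of the known methods, and suspected that there the cut norm of the sample need not even be concentrated. They also pointed out that a vector valued Second Sampling Lemma does not follow from the real one, since a single relabelling has to serve all functionals.

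We determine the order of the error in both Sampling Lemmas, for every space in this framework and every $p>1$. The first is governed by Rademacher averages of $k$ vectors in the space of values, the second by Rademacher averages of $\log_2k$ vectors in its predual. The cut norm of the sample turns out to be concentrated in every space, with bounds that do not depend on the space. What can go wrong is that it concentrates around the wrong value.

This leads to two dichotomies. The four lemmas mentioned in the first paragraph hold with uniform bounds exactly in the spaces of nontrivial type, and they hold kernel by kernel exactly when the predual does not contain $\ell_1$.

\section{Main results}\label{sec:main}

Throughout, $Z\neq\{0\}$ is a real separable Banach space, $B$ is its closed unit ball, and $\mc Z$ is its dual. A \emph{kernel} is a symmetric function $U:[0,1]^2\to\mc Z$ such that $U_f:=\langle f,U\rangle$ is Borel for every $f\in Z$, and $\|U\|_1<\infty$. Here $\|U\|_p$ is the $L^p$ norm of $(x,y)\mapsto\|U(x,y)\|$. We write $p'$ for the conjugate exponent of $p$, and $\lambda$ for Lebesgue measure. Integrals of kernels are taken in the weak-* sense. For bounded Borel functions $g,h$ put
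\[
U(g,h):=\iint U(x,y)g(x)h(y)\,dx\,dy\in\mc Z .
\]
The \emph{set of cuts} and the \emph{cut norm} of $U$ are
\[
\mc C(U):=\{U(g,h):0\le g,h\le1\},\qquad
\|U\|_\cut:=\sup_{z\in\mc C(U)}\|z\|=\sup_{f\in B}\sup_{S,T\subseteq[0,1]}\int_{S\times T}U_f .
\]
The \emph{cut distance} is $\delta_\cut(U,W):=\inf_\psi\|U-W\circ\psi\|_\cut$, where $\psi$ runs over the measure preserving bijections of $[0,1]$ (modulo null sets), acting on both variables. Let $\Delta(U,W)$ be the Hausdorff distance between $\mc C(U)$ and $\mc C(W)$. Relabelling does not change the set of cuts, so
\begin{equation}\label{eq:chain}
\big|\|U\|_\cut-\|W\|_\cut\big|\le\Delta(U,W)\le\delta_\cut(U,W)\le\|U-W\|_1 .
\end{equation}

Let $X_0,X_1,\ldots$ be uniform points of $[0,1]$ and $\xi_1,\xi_2,\ldots$ uniform random signs, all independent, and let $X=(X_1,\ldots,X_k)$. As in \cite{FKK}, the \emph{$k$-sample} $\mc U_X$ is the step kernel with $k$ equal steps that has the value $U(X_i,X_j)$ on the block $(i,j)$ for $i\ne j$, and vanishes on the diagonal blocks. The samples of $V$ and $W$ are written $\mc V_X$ and $\mc W_X$.

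For a Banach space $E$ and $1\le p\le\infty$ define
\[
\tau_{k,p}(E):=\sup\left\{\E\Big\|\frac1k\sum_{i=1}^k\xi_iv_i\Big\| : v_i\in E,\ \Big(\frac1k\sum_{i=1}^k\|v_i\|^p\Big)^{1/p}\le1\right\},\qquad\tau_k(E):=\tau_{k,\infty}(E),
\]
where for $p=\infty$ the constraint is $\max_i\|v_i\|\le1$. Recall that $E$ has \emph{type} $r\in[1,2]$ if $\E\|\sum\xi_iv_i\|\le C(\sum\|v_i\|^r)^{1/r}$ for some $C$ and all finite sequences in $E$. In that case
\begin{equation}\label{eq:type}
\tau_{k,p}(E)\le Ck^{-1+1/\min\{p,r\}}.
\end{equation}
The space has \emph{nontrivial type} if it has some type $r>1$.

\begin{theorem}[First Sampling Lemma for Vector Valued Kernels]\label{thm:first}
For every $Z$, every $1\le p\le\infty$ and every $k\ge2$,
\[
\frac1{16}\,\tau_{k,p}(\mc Z)\le\sup_{\|U\|_p\le1}\E\,\Delta(U,\mc U_X)\le12\,\tau_{k,p}(\mc Z).
\]
In particular, $\E\big|\|\mc U_X\|_\cut-\|U\|_\cut\big|\le12\,\tau_{k,p}(\mc Z)\|U\|_p$ for every kernel $U$.
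\end{theorem}

\begin{remark}
The lower bound concerns the whole set of cuts. For the cut norm alone we do not determine the exact order in every space. Proposition \ref{prop:norm} shows that the upper bound has the right exponent of $k$ in every infinite dimensional space, and the right order in all the examples tabulated below.
\end{remark}

\begin{theorem}[Second Sampling Lemma for Vector Valued Kernels]\label{thm:second}
For every $Z$, every $1<p\le\infty$ and every $k\ge2$, with $m:=\lceil\log_2k\rceil$,
\[
\frac1{800}\,\tau_m(Z)\le\sup_{\|U\|_p\le1}\E\,\delta_\cut(U,\mc U_X)\le500\sqrt{p'}\,\tau_m(Z).
\]
\end{theorem}

The resulting orders for some classical spaces are as follows. The implied constants depend at most on $p$ and $r$. The space $\ell_1^n=(\R^n,\|\cdot\|_1)$ is the one used for graphs with $n$ edge colours.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
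$\mc Z$ & First Lemma ($p\ge2$) & Second Lemma ($p>1$)\\ \hline
Hilbert space & $k^{-1/2}$ & $(\ln k)^{-1/2}$\\
$L^r[0,1]$, $1<r\le2$ & $k^{-1+1/r}$ & $(\ln k)^{-1/2}$\\
$L^r[0,1]$, $2\le r<\infty$ & $k^{-1/2}$ & $(\ln k)^{-1/r}$\\
$\ell_1^n$, $2\le n\le k$ & $\sqrt{n/k}$ & $\sqrt{\ln n/\ln k}$\\
$\ell_1$ or $C[0,1]^*$ & $1$ & $1$
\end{tabular}
\end{center}

The next result turns both upper bounds into high probability bounds. It also rules out the lack of concentration that was suspected in \cite{FKK}.

\begin{theorem}\label{thm:conc}
Let $U$ be a kernel, and let $\Phi$ be one of $\|\mc U_X\|_\cut$, $\Delta(U,\mc U_X)$ and $\delta_\cut(U,\mc U_X)$. Then
\[
\big(\E|\Phi-\E\Phi|^p\big)^{1/p}\le
\begin{cases}8k^{-1+1/p}\|U\|_p&\text{if }1\le p\le2,\\
4\sqrt{p/k}\,\|U\|_p&\text{if }2\le p<\infty.\end{cases}
\]
If $\|U\|_\infty\le1$, then $\mathbb P(|\Phi-\E\Phi|>u)\le2e^{-ku^2/32}$ for all $u>0$.
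\end{theorem}

We now turn to left-convergence. For a simple graph $F$ on $[k]=\{1,\ldots,k\}$ whose edges $ij$ are decorated with elements $f_{ij}\in B$, and a bounded kernel $U$, let
\[
t(F,U):=\int_{[0,1]^k}\prod_{ij\in E(F)}U_{f_{ij}}(x_i,x_j)\,dx .
\]
Put $d_k(U,W):=\sup_F|t(F,U)-t(F,W)|$, the supremum being over all such decorated graphs on $[k]$. Exchanging the edges one at a time gives the usual Counting Lemma, valid in every space:
\begin{equation}\label{eq:counting}
d_k(U,W)\le2k^2\delta_\cut(U,W)\qquad\text{if }\|U\|_\infty,\|W\|_\infty\le1 .
\end{equation}
For a converse, uniformity in the decorations cannot be dropped, as is shown by constant kernels that converge weak-* but not in norm.

For a finite Borel partition $P$ of $[0,1]$, let $U_P$ be obtained by averaging $U$ over each product of two classes.

\begin{theorem}\label{thm:uniform}
The following are equivalent, where $U$ and $W$ range over the kernels bounded by $1$.
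\begin{enumerate}
\item $Z$ has nontrivial type.
\item (First Sampling Lemma) $\sup_U\E\big|\|\mc U_X\|_\cut-\|U\|_\cut\big|\to0$ as $k\to\infty$.
\item (Second Sampling Lemma) $\sup_U\E\,\delta_\cut(U,\mc U_X)\to0$ as $k\to\infty$.
\item (Weak Regularity Lemma) $\sup_U\inf_{|P|\le K}\|U-U_P\|_\cut\to0$ as $K\to\infty$.
\item (Inverse Counting Lemma) For every $\eps>0$ there is a $k$ such that $d_k(U,W)\le1/k$ implies $\delta_\cut(U,W)\le\eps$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:pointwise}
The following are equivalent.
\begin{enumerate}
\item $Z$ has no subspace isomorphic to $\ell_1$.
\item For every kernel $U$, $\|\mc U_X\|_\cut\to\|U\|_\cut$ almost surely as $k\to\infty$.
\item For every kernel $U$, $\delta_\cut(U,\mc U_X)\to0$ almost surely as $k\to\infty$.
\item For every kernel $U$, $\inf_P\|U-U_P\|_\cut=0$.
\item For kernels $U,U_1,U_2,\ldots$ bounded by $1$, we have $\delta_\cut(U_n,U)\to0$ if and only if $d_k(U_n,U)\to0$ for every $k$.
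\end{enumerate}
\end{theorem}

\begin{remark}
Multigraphs correspond to $Z=c_0$ and $\mc Z=\ell_1$. Here the samples of every integrable kernel converge, but there is no uniform rate. For measures on $[0,1]$, where $Z=C[0,1]$, even the qualitative statements fail, and they fail for bounded kernels.
\end{remark}

Following \cite{FKK}, we separate the ``dispersion'' of a sampled quantity around its mean from the ``systematic error'' in the mean. The former is treated in Section \ref{sec:dispersion}, and Theorem \ref{thm:first} is proved in Section \ref{sec:first}. In Section \ref{sec:regularity} we find the sharp form of the Weak Regularity Lemma in every space, and in Section \ref{sec:second} we deduce Theorem \ref{thm:second}. Section \ref{sec:examples} contains the counterexamples, and Section \ref{sec:dichotomy} completes the proofs of the two dichotomies.

\section{Preliminaries}

All the suprema below can be restricted to countable dense families, so they are measurable. We shall often use that $\|U_P\|_p\le\|U\|_p$, and that $\|U(g,h)\|\le4\|U\|_\cut$ whenever $|g|,|h|\le1$.

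By Jensen's inequality, deleting terms from a sum $S=\sum\xi_iv_i$ does not increase $\E\|S\|$. For the same reason, if $(\theta_i)$ is a nonnegative random vector independent of the signs, and $\E\theta_i=\theta$ for all $i$, then
\begin{equation}\label{eq:jensen}
\E\Big\|\sum\xi_i\theta_iv_i\Big\|\ge\theta\,\E\|S\| .
\end{equation}
We use Kahane's inequality in the form
\begin{equation}\label{eq:kahane}
(\E\|S\|^2)^{1/2}\le\sqrt2\,\E\|S\|,\qquad(\E\|S\|^q)^{1/q}\le\sqrt{2q}\,\E\|S\|\quad(q\ge1).
\end{equation}
The first bound is from \cite{LO}. The second follows from it and the hypercontractive estimate $(\E\|S\|^q)^{1/q}\le\sqrt{q-1}\,(\E\|S\|^2)^{1/2}$ for $q\ge2$, see \cite{KW}. The contraction principle \cite[Theorem 4.12]{LT} gives, for every bounded $A\subseteq\R^k$ and with $a^+:=\max\{a,0\}$,
\begin{equation}\label{eq:contraction}
\E\sup_{a\in A}\Big|\sum\xi_ia_i^+\Big|\le2\,\E\sup_{a\in A}\Big|\sum\xi_ia_i\Big| .
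\end{equation}

\begin{lemma}\label{le:tau}
Let $E\ne\{0\}$ be a Banach space, and write $\tau_j=\tau_j(E)$. Let $1\le j\le N$.
\begin{enumerate}
\item[($\mc A$)] $j\tau_j\le N\tau_N$.
\item[($\mc B$)] $\sqrt j\,\tau_j\le2\sqrt N\,\tau_N$. In particular, $\tau_N\ge1/(2\sqrt N)$.
\item[($\mc C$)] If $\|v_i\|\le1$ and $|a_i|\le1$ for $i\in[N]$, then
$\E\big\|\frac1N\sum\xi_ia_iv_i\big\|\le2\tau_N\big(\frac1N\sum|a_i|\big)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For ($\mc A$), add zero vectors. For ($\mc B$), repeat each of $j$ given vectors $L:=\lfloor N/j\rfloor\ge N/(2j)$ times. A sum of $L$ signs is symmetric, and has expected modulus at least $\sqrt{L/2}$ by \eqref{eq:kahane}. Hence \eqref{eq:jensen} gives $N\tau_N\ge\sqrt{L/2}\,j\tau_j\ge\frac12\sqrt{Nj}\,\tau_j$.

For ($\mc C$) we may assume $a_i\ge0$. Write $a_i=\int_0^1\one_{\{a_i>u\}}\,du$, and let $j(u)$ be the number of $i$ with $a_i>u$. By ($\mc B$),
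\[
\E\Big\|\sum\xi_ia_iv_i\Big\|\le\int_0^1\E\Big\|\sum_{a_i>u}\xi_iv_i\Big\|\,du\le2\sqrt N\tau_N\int_0^1\sqrt{j(u)}\,du\le2\sqrt N\tau_N\Big(\sum a_i\Big)^{1/2}.\qedhere
\]
\end{proof}

The table in Section \ref{sec:main} is obtained as follows. The space $L^r[0,1]$ has type $\min\{r,2\}$ and contains $\ell_r$. We have $\tau_{k,2}(\ell_1^n)\le\sqrt{n/k}$ by the Cauchy--Schwarz inequality, and $\tau_m(\ell_\infty^n)\le\sqrt{2\ln(2n)/m}$ by the usual bound for a maximum of subgaussian variables. The remaining lower bounds follow from ($\mc B$), since $\tau_n(\ell_1^n)=1$, and $\tau_j(\ell_\infty^n)=1$ when $2^j\le n$.

The following known theorems are needed only in Sections \ref{sec:examples} and \ref{sec:dichotomy}.
\begin{enumerate}
\item[(F1)] If $E$ is infinite dimensional and $r$ is the supremum of its types, then for every $n$ there is a linear map $T:\ell_r^n\to E$ with $\frac12\|a\|\le\|Ta\|\le\|a\|$ (Maurey and Pisier \cite{MP}). A space has nontrivial type if and only if its dual does (see \cite[Chapter 13]{DJT}).
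\item[(F2)] If $Z$ does not contain $\ell_1$, then every sequence in $B$ has a weakly Cauchy subsequence (Rosenthal \cite{Ros}).
\item[(F3)] If the separable space $Z$ contains $\ell_1$, then there is a bounded linear surjection $Z\to C[0,1]$ (Pe{\l}czy\'nski \cite{Pel}).
\item[(F4)] Let $\mc F$ be a uniformly bounded family of Borel functions on a Polish space, with a countable subfamily that is dense for pointwise convergence. Suppose that $\mc F$ is totally bounded in $L^1(\mu)$ for every probability measure $\mu$. Then $\sup_{f\in\mc F}|\frac1k\sum_{i\le k}f(\zeta_i)-\E f(\zeta_1)|\to0$ almost surely for every i.i.d.\ sequence $(\zeta_i)$ (van Handel \cite[Theorem 1.3]{vH}).
\end{enumerate}

\section{Bounding the ``dispersion''}\label{sec:dispersion}

The martingale estimate used for real kernels in \cite[Section 4]{FKK} involves only the size of the entries, and so it carries over to any norm.

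\begin{proof}[Proof of Theorem \ref{thm:conc}]
By \eqref{eq:chain} and the triangle inequality, replacing $X_a$ by $X_0$ changes $\Phi$ by at most
\[
\Xi_a:=\frac2{k^2}\sum_{j\in[k]\setminus\{a\}}\big(\|U(X_a,X_j)\|+\|U(X_0,X_j)\|\big).
\]
The martingale differences $D_a:=\E[\Phi\mid X_1,\ldots,X_a]-\E[\Phi\mid X_1,\ldots,X_{a-1}]$ therefore satisfy $|D_a|\le\E[\Xi_a\mid X_1,\ldots,X_a]$, whence $\|D_a\|_{L^p}\le4\|U\|_p/k$. They are real valued, and their sum is $\Phi-\E\Phi$. For $p\le2$ we apply the von Bahr--Esseen inequality $\E|\sum D_a|^p\le2\sum\E|D_a|^p$ from \cite{vBE}. For $2\le p<\infty$ we apply Rio's inequality $\|\sum D_a\|_{L^p}^2\le(p-1)\sum\|D_a\|_{L^p}^2$ from \cite{Rio}. The last claim is Azuma's inequality.
\end{proof}

\section{First Sampling Lemma: the ``systematic error''}\label{sec:first}

Changing $U$ on the diagonal affects neither $\mc C(U)$ nor, almost surely, the sample. We therefore assume in this section that $U(x,x)=0$. Let $\lambda_X:=\frac1k\sum_{i\le k}\delta_{X_i}$, and for $\rho,\rho'\in\{\lambda,\lambda_X\}$ put
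\[
\mc C(\rho,\rho'):=\Big\{\iint U\,d\mu\,d\nu:0\le\mu\le\rho,\ 0\le\nu\le\rho'\Big\}.
\]
Almost surely all these integrals converge absolutely. We have $\mc C(\lambda,\lambda)=\mc C(U)$ and $\mc C(\lambda_X,\lambda_X)=\mc C(\mc U_X)$, while $\mc C(\lambda,\lambda_X)=\mc C(\lambda_X,\lambda)$ by symmetry.

\subsection{Upper bound}

The contraction principle was applied to cut norms of random submatrices by Rudelson and Vershynin \cite{RV}. We combine it with the symmetrization scheme that Bender and Krauthgamer \cite{BK} use for real weights, in which a family of test measures depending on the sample is enlarged to one that is invariant under swaps. The functional $f$ stays inside the supremum throughout, so that no net in $B$ is needed.

\begin{prop}\label{prop:first}
For every kernel $U$ and $k\ge2$,
\[
\E\,\Delta(U,\mc U_X)\le12R_k(U),\qquad\text{where}\quad R_k(U):=\E\Big\|\frac1k\sum_{i=1}^k\xi_iU(X_i,X_0)\Big\| .
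\]
\end{prop}

\begin{proof}
Write $u_{f,\nu}(x):=\int U_f(x,y)\,d\nu(y)$. For fixed $\nu$ and $\rho$, the set $\{\iint U\,d\mu\,d\nu:0\le\mu\le\rho\}$ is the image of $\{g\in L^\infty(\rho):0\le g\le1\}$ under a weak-* continuous linear map. It is thus convex and weak-* compact, and its support function is $f\mapsto\int u_{f,\nu}^+\,d\rho$. By the Hahn--Banach theorem, the Hausdorff distance of two such sets is the supremum over $B$ of the absolute difference of their support functions. Taking the union over $\nu$, we get
\[
d_H\big(\mc C(\lambda,\rho'),\mc C(\lambda_X,\rho')\big)\le D(\rho'):=\sup_{f\in B,\ 0\le\nu\le\rho'}\Big|\int u_{f,\nu}^+\,d(\lambda_X-\lambda)\Big| ,
\]
where $d_H$ is the Hausdorff distance. Hence $\Delta(U,\mc U_X)\le D(\lambda)+D(\lambda_X)$.

Let $Y$ be an independent copy of $X$. Put $\omega:=\lambda$ if $\rho'=\lambda$, and $\omega:=\lambda_X+\lambda_Y$ if $\rho'=\lambda_X$. Since $\rho'\le\omega$, Jensen's inequality in $Y$ gives
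\[
\E D(\rho')\le\E\sup_{f\in B,\ 0\le\nu\le\omega}\Big|\frac1k\sum_{i=1}^k\big(u^+_{f,\nu}(X_i)-u^+_{f,\nu}(Y_i)\big)\Big| .
\]
Swapping $X_i$ and $Y_i$ changes neither $\omega$ nor the joint distribution. We may therefore multiply the $i$-th summand by $\xi_i$. By the triangle inequality and \eqref{eq:contraction},
\[
\E D(\rho')\le4\,\E\sup_{f\in B,\ 0\le\nu\le\omega}\Big|\frac1k\sum_{i=1}^k\xi_iu_{f,\nu}(X_i)\Big|\le4\,\E\int\Big\|\frac1k\sum_{i=1}^k\xi_iU(X_i,y)\Big\|\,d\omega(y).
\]
For $\omega=\lambda$ the right hand side is $4R_k(U)$. For $y=Y_j$ the norm has expectation $R_k(U)$. For $y=X_j$ the term $i=j$ vanishes, so the expectation is at most $R_k(U)$. Thus $\E D(\lambda_X)\le8R_k(U)$.
\end{proof}

Conditioning on $X_0,\ldots,X_k$ and using Jensen's inequality, we find
\begin{equation}\label{eq:Rk}
R_k(U)\le\tau_{k,p}(\mc Z)\,\E\Big(\frac1k\sum_{i=1}^k\|U(X_i,X_0)\|^p\Big)^{1/p}\le\tau_{k,p}(\mc Z)\|U\|_p .
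\end{equation}
This proves the upper bound in Theorem \ref{thm:first}.

\begin{remark}
Proposition \ref{prop:first} is useful in spaces of trivial type too. Suppose that the values of $U$ are probability distributions in $\ell_1$, and that $\int U=(q_n)_{n\ge0}$. Then $R_k(U)\le k^{-1/2}\sum_n\sqrt{q_n}$. For a multigraph limit, this sum is finite as soon as the edge multiplicity has a finite moment of some order greater than $1$.
\end{remark}

\subsection{Lower bound}\label{sec:firstlower}

Let $v_1,\ldots,v_k\in\mc Z$ satisfy the constraint in the definition of $\tau_{k,p}$, and put $\tau:=\E\|\frac1k\sum\xi_iv_i\|$. Let $v:[0,1]\to\mc Z$ vanish on $J:=[\frac12,1]$, and take each of the $2k$ values $\pm v_i$ on an interval of length $1/(4k)$ outside $J$. The kernel
\[
U(x,y):=v(x)\one_J(y)+\one_J(x)v(y)
\]
satisfies $\|U\|_p\le1$ and $\int U=0$. For $\rho\in\{\lambda,\lambda_X\}$, the support function of $\mc C(\rho,\rho)$ is
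\[
H_\rho(f)=2\rho(J)\int\langle f,v\rangle^+\,d\rho,\qquad\text{so that}\qquad H_\rho(f)-H_\rho(-f)=\iint U_f\,d\rho\,d\rho .
\]
As $|H_\lambda-H_{\lambda_X}|\le\Delta(U,\mc U_X)$ on $B$, it follows that $2\Delta(U,\mc U_X)\ge\|\int\mc U_X\|$.

Let $S_n$ be a sum of $n$ independent vectors of the form $\pm v_i$, with uniform sign and uniform index. For $n\le k$, the vector $\frac nkS_k$ is the average of the $n$-term subsums of $S_k$, so $\E\|S_n\|\ge\frac nk\E\|S_k\|$. Each index occurs in $S_k$ with probability $1-(1-1/k)^k\ge\frac12$. Deleting repeated occurrences and applying \eqref{eq:jensen} gives $\E\|S_k\|\ge k\tau/2$. Finally, let $N$ be the number of sample points outside $J$. Given $N$, the vector $\int\mc U_X$ is distributed as $2(k-N)k^{-2}S_N$. Therefore
\begin{equation}\label{eq:total}
\E\Big\|\int\mc U_X\Big\|\ge\frac{\E[N(k-N)]}{k^2}\,\tau=\frac{k-1}{4k}\,\tau\ge\frac\tau8 .
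\end{equation}
Thus $\E\,\Delta(U,\mc U_X)\ge\tau/16$, which completes the proof of Theorem \ref{thm:first}.\qed

\section{The Weak Regularity Lemma}\label{sec:regularity}

\subsection{Upper bound}

We refine partitions greedily, as in \cite{FK}. The number of steps is usually bounded by an energy increment, which relies on uniform convexity (see \cite{DKK} for real $L^p$ kernels). We instead combine all the witnesses of irregularity into one $Z$-valued test function, and compare it with a Rademacher sum.

\begin{theorem}\label{thm:regularity}
Let $1<p\le\infty$ and $j\ge1$. For every kernel $U$ there is a partition $P$ with at most $4^{j-1}$ classes such that
\[
\|U-U_P\|_\cut\le\sqrt{2p'}\,\tau_j(Z)\|U\|_p .
\]
The same holds without the symmetry of $U$, and with any probability space in place of $[0,1]$.
\end{theorem}

\begin{proof}
Assume $\|U\|_p=1$, put $\alpha:=\sqrt{2p'}\tau_j(Z)$, and suppose that there is no such partition. Start from the trivial partition $P_0$. For $i=1,\ldots,j$, the partition $P_{i-1}$ has at most $4^{i-1}$ classes, so we can choose $f_i\in B$ and sets $S_i,T_i$ with
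\[
\int_{S_i\times T_i}\langle f_i,U-U_{P_{i-1}}\rangle>\alpha .
\]
Let $P_i$ be generated by $P_{i-1}$, $S_i$ and $T_i$, and put $\eta_i:=\one_{S_i\times T_i}-(\one_{S_i\times T_i})_{P_{i-1}}$. The integral above equals $\int\eta_i\langle f_i,U\rangle$. Summing over $i$ and using H\"older's inequality,
\begin{equation}\label{eq:witness}
j\alpha<\int\Big\langle\sum_{i=1}^j\eta_if_i,\,U\Big\rangle\le\Big(\int\Big\|\sum_{i=1}^j\eta_if_i\Big\|^{p'}\Big)^{1/p'} .
\end{equation}

The $\eta_i$ are real martingale differences for the partitions $P_i\times P_i$, and $|\eta_i|\le1$. If $\phi:\R^j\to\R$ is convex, then
\[
\phi(\eta_1,\ldots,\eta_j)\le\frac{1+\eta_j}2\phi(\eta_1,\ldots,\eta_{j-1},1)+\frac{1-\eta_j}2\phi(\eta_1,\ldots,\eta_{j-1},-1).
\]
On integrating, the terms containing the factor $\eta_j$ disappear. So replacing $\eta_j$ by an independent sign does not decrease the integral. The average over this sign is convex in the remaining variables, and by iteration $\int\phi(\eta_1,\ldots,\eta_j)\le\E\phi(\xi_1,\ldots,\xi_j)$. Together with \eqref{eq:kahane}, this bounds the right hand side of \eqref{eq:witness} by $\sqrt{2p'}\,\E\|\sum\xi_if_i\|\le j\alpha$, a contradiction.
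\end{proof}

\subsection{Lower bound}

For $Z=\R$, the kernel constructed next is a discrete relative of the spherical example of Lov\'asz and Szegedy \cite{LSz}, and the bound has the order found by Conlon and Fox \cite{CF}.

\begin{theorem}\label{thm:reglower}
Let $k\ge2$ and $m=\lceil\log_2k\rceil$. There is a kernel $U$ bounded by $1$ such that
\[
\|U-W\|_\cut\ge\frac1{800}\,\tau_m(Z)
\]
for every kernel $W$ bounded by $1$ that is a step function on a partition with at most $k$ classes.
\end{theorem}

\begin{proof}
Let $N:=512m$ and $\tau:=\tau_N(Z)$. Choose $f_1,\ldots,f_N\in B$ with $\E\|\frac1N\sum\xi_if_i\|\ge\frac34\tau$. For each $s\in\{\pm1\}^N$ choose $v(s)$ in the unit ball of $\mc Z$ with $\langle\sum s_if_i,v(s)\rangle=\|\sum s_if_i\|$. Let $r_1,\ldots,r_N$ be the first $N$ Rademacher functions on $[0,1]$, and define
\[
U(x,y):=v\big(r_1(x)r_1(y),\ldots,r_N(x)r_N(y)\big).
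\]
Consider the linear functional
\[
\Lambda(V):=\frac1N\sum_{i=1}^N\langle f_i,V(r_i,r_i)\rangle
\]
on kernels. We have $|\Lambda(V)|\le4\|V\|_\cut$, and $\Lambda(U)=\E\|\frac1N\sum\xi_if_i\|\ge\frac34\tau$ by the choice of $v$.

Let $P$ be the partition belonging to $W$, and let $\bar r_i$ be the conditional expectation of $r_i$ given $P$. The vector $(\operatorname{sgn}\bar r_i(y))_{i\le N}$ takes its values in a set $A\subseteq[-1,1]^N$ of size at most $k$. The bound for a maximum of subgaussian variables gives
\[
\frac1N\sum_i\int|\bar r_i|=\frac1N\int\sum_ir_i\operatorname{sgn}\bar r_i\le\frac1N\,\E\max_{a\in A}\sum_i\xi_ia_i\le\sqrt{\frac{2\ln k}N}\le\frac1{16}.
\]
Now $W(r_i,r_i)=W(r_i,\bar r_i)$, and $W$ is bounded by $1$. Hence Lemma \ref{le:tau} ($\mc C$) and Jensen's inequality yield
\[
\Lambda(W)\le\iint\Big\|\frac1N\sum_ir_i(x)\bar r_i(y)f_i\Big\|\,dx\,dy\le2\tau\int\Big(\frac1N\sum_i|\bar r_i(y)|\Big)^{1/2}dy\le\frac\tau2 .
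\]
Thus $\|U-W\|_\cut\ge\tau/16$. By Lemma \ref{le:tau} ($\mc B$), we have $\tau\ge\tau_m(Z)/(2\sqrt{512})\ge\tau_m(Z)/50$.
\end{proof}

\subsection{Comparison with Szemer\'edi's lemma}

The following result is not needed later, but it explains why we avoided the energy increment. That argument proves Szemer\'edi's lemma along with the weak one, and Szemer\'edi's lemma holds in a smaller class of spaces. Put
\[
\operatorname{irr}(U,P):=\sum_{A,A'\in P}\|(U-U_P)\one_{A\times A'}\|_\cut .
\]

\begin{prop}
We have $\sup_{\|U\|_\infty\le1}\inf_{|P|\le K}\operatorname{irr}(U,P)\to0$ as $K\to\infty$ if and only if $\mc Z$ is superreflexive.
\end{prop}

\begin{proof}
We use two characterizations of superreflexivity, due to Pisier and to James, which can be found in \cite{Pisier}. If $\mc Z$ is superreflexive, there are $q,C<\infty$ such that $\sum_i\|M_{i+1}-M_i\|_q^q\le C$ for every $\mc Z$-valued martingale $(M_i)$ bounded by $1$. If $\operatorname{irr}(U,P)>\eps$, then refining $P$ by witnessing sets for all pairs gives a partition $P'$ with $|P'|\le|P|4^{|P|}$ and $\|U_{P'}-U_P\|_1>\eps$. This can be repeated at most $C\eps^{-q}$ times.

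If $\mc Z$ is not superreflexive, then for each $n$ there are $v_1,\ldots,v_n\in\mc Z$ and $\phi_1,\ldots,\phi_n\in\mc Z^*$ of norm at most $1$ with $\phi_j(v_i)=\frac12\one_{\{i\ge j\}}$. Let $v$ equal $v_i$ on the $i$-th of $n$ equal intervals, and let $U(x,y):=\frac12(v(x)+v(y))$. Split a class $A$ into a left half $S'$ and a right half $S$ of equal measure, and let the splitting point lie in the $j$-th interval. Then
\[
\phi_j\Big(\int_{S\times A'}(U-U_P)\Big)=\frac{\lambda(A')}4\,\phi_j\Big(\int_Sv-\int_{S'}v\Big)\ge\frac{\lambda(A')}8\Big(\frac{\lambda(A)}2-\frac1n\Big).
\]
Summing over $A$ and $A'$ gives $\operatorname{irr}(U,P)\ge\frac1{32}$ whenever $|P|\le n/4$.
\end{proof}

James \cite{James} constructed a separable nonreflexive space of type $2$. With this space as $Z$, the Weak Regularity Lemma holds with the same order as for real kernels, whereas Szemer\'edi's lemma admits no bound at all.

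\section{Second Sampling Lemma}\label{sec:second}

As in the real case \cite{Borgs}, we compare both the kernel and its sample with a step kernel. The relabelling then only has to match the steps, and so it does not depend on a functional.

\begin{lemma}\label{le:three}
Let $1<p\le\infty$, let $U$ be a kernel, and let $P$ have at most $K$ classes. Then
\[
\E\,\delta_\cut(U,\mc U_X)\le2\|U-U_P\|_\cut+12R_k(U-U_P)+4(K/k)^{1/(2p')}\|U\|_p .
\]
\end{lemma}

\begin{proof}
With $W:=U_P$ and $V:=U-W$ we have
\[
\delta_\cut(U,\mc U_X)\le\|V\|_\cut+\delta_\cut(W,\mc W_X)+\|\mc V_X\|_\cut ,
\]
and $\E\|\mc V_X\|_\cut\le\|V\|_\cut+12R_k(V)$ by Proposition \ref{prop:first}. For the middle term, relabel $\mc W_X$ so that each class $A\in P$ meets the union of the steps $i$ with $X_i\in A$ in measure $\min\{\lambda(A),\lambda_X(A)\}$. The two kernels then agree outside a set of measure at most
\[
\theta:=\frac1k+\sum_{A\in P}|\lambda_X(A)-\lambda(A)|,
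\]
where the first term accounts for the diagonal blocks. Hence $\delta_\cut(W,\mc W_X)\le(\|W\|_p+\|\mc W_X\|_p)\theta^{1/p'}$. We have $\E\theta\le\frac1k+\sum_A\sqrt{\lambda(A)/k}\le2\sqrt{K/k}$, and the random variable $\|\mc W_X\|_p$ has $L^p$ norm at most $\|W\|_p\le\|U\|_p$. H\"older's inequality finishes the proof.
\end{proof}

The term $R_k$ depends on the geometry of $\mc Z$ rather than that of $Z$. The next lemma, an analogue of Assouad's exponential bound on the dual Vapnik--Chervonenkis dimension \cite{Assouad}, shows that it is never of larger order than the bound we are aiming for.

\begin{lemma}\label{le:dual}
For $1<p\le\infty$ and $j,k\ge1$,
\[
\tau_{k,p}(\mc Z)\le2\sqrt{2p'}\,\tau_j(Z)+(4^{j-1}/k)^{1/(2p')}.
\]
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_k\in\mc Z$ satisfy the constraint in the definition of $\tau_{k,p}$. Apply Theorem \ref{thm:regularity} to the function $(i,i')\mapsto v_i$ on $[k]^2$. We obtain a partition $P$ of $[k]$ with at most $4^{j-1}$ classes. Let $\bar v_A$ be the average of the $v_i$ over $A\in P$, and put $\bar v_i:=\bar v_A$ for $i\in A$. Separating positive and negative signs, we get for every choice of signs
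\[
\Big\|\frac1k\sum_i\xi_i(v_i-\bar v_i)\Big\|\le2\sqrt{2p'}\,\tau_j(Z).
\]
By H\"older's inequality, the bound $|A|^{-p'/2}\le|A|^{-1/2}$ and the Cauchy--Schwarz inequality,
\[
\E\Big\|\frac1k\sum_i\xi_i\bar v_i\Big\|\le\sum_{A\in P}\frac{|A|}k|A|^{-1/2}\|\bar v_A\|\le\Big(\sum_{A\in P}\frac{\sqrt{|A|}}k\Big)^{1/p'}\le(|P|/k)^{1/(2p')}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Every relabelling of a $k$-sample is a step function with at most $k$ classes. So the kernel of Theorem \ref{thm:reglower} gives the lower bound, even for every single sample.

For the upper bound, let $\|U\|_p\le1$ and $j:=1+\lfloor\frac14\log_2k\rfloor$. Then $4^{j-1}\le\sqrt k$ and $j\le m\le4j$. Put $\alpha:=\sqrt{2p'}\tau_j(Z)$ and $\beta:=k^{-1/(4p')}$, and let $P$ be given by Theorem \ref{thm:regularity}. Since $\|U-U_P\|_p\le2$, inequality \eqref{eq:Rk} and Lemma \ref{le:dual} give $R_k(U-U_P)\le2(2\alpha+\beta)$. By Lemma \ref{le:three},
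\[
\E\,\delta_\cut(U,\mc U_X)\le50\alpha+28\beta .
\]
Lemma \ref{le:tau} ($\mc A$) gives $\alpha\le4\sqrt{2p'}\tau_m(Z)$. From $e^{-u}\le(2u)^{-1/2}$, $m\le3\ln k$ and Lemma \ref{le:tau} ($\mc B$) we get $\beta\le\sqrt{2p'/\ln k}\le4\sqrt{2p'}\tau_m(Z)$. As $78\cdot4\sqrt2<500$, the theorem follows.
\end{proof}

\section{Counterexamples for multigraphs and measure valued kernels}\label{sec:examples}

Let $\mc M:=C[0,1]^*$ be the space of signed measures with the total variation norm. Let $\pi_n:\mc M\to\ell_1^n$ record the masses of the $n$ intervals $[\frac in,\frac{i+1}n)$.

For each $n\ge64$ fix a symmetric function $\sigma:\mathbb Z_n^2\to\{\pm1\}$ such that
\begin{equation}\label{eq:sigma}
\Big|\frac1{n^2}\sum_{a,b\in\mathbb Z_n}\sigma(a,b)g(a)h(b)f(a+b)\Big|\le\frac4{\sqrt n}\qquad\text{for all }f,g,h:\mathbb Z_n\to[-1,1].
\end{equation}
A random symmetric $\sigma$ has this property with positive probability. Indeed, it suffices to consider the $8^n$ triples of $\pm1$-valued functions, and by Hoeffding's inequality each of them violates \eqref{eq:sigma} with probability at most $2e^{-4n}$.

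Write $\hat x:=\lfloor nx\rfloor$. We identify $[0,1)$ with the group $\mathbb Z_n\times(\R/\mathbb Z)$ through $x\mapsto(\hat x,nx-\hat x)$, and denote the resulting addition by $\oplus$.

\begin{lemma}\label{le:ex1}
The $\mc M$-valued kernel $U(x,y):=\sigma(\hat x,\hat y)\delta_{x\oplus y}$ is bounded by $1$ and has $\|U\|_\cut\le4/\sqrt n$, but $\|\mc U_X\|_\cut\ge1-1/k$ almost surely. The same is true of the $\ell_1^n$-valued kernel $\pi_nU$, except that the last inequality holds with probability at least $1-k^4/n$.
\end{lemma}

\begin{proof}
The bounds on the cut norms follow from \eqref{eq:sigma} on fixing the $\R/\mathbb Z$-components of $x$ and $y$. The points $X_i\oplus X_j$ with $i<j$ are almost surely distinct. There is then no cancellation in $\int\mc U_X$, whose norm is $k(k-1)/k^2$. For $\pi_nU$ we need the sums $\hat X_i+\hat X_j$ to be distinct in $\mathbb Z_n$, and any two of them coincide with probability $1/n$.
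\end{proof}

\begin{lemma}\label{le:ex2}
There are $\mc M$-valued kernels $W$ and $W_n^\pm$ $(n\ge64)$, all bounded by $1$, such that for all $k$
\begin{align*}
d_k(W_n^\pm,W)&\le16k/\sqrt n,&\delta_\cut(W_n^+,W_n^-)&\ge1/10,\\
d_k(\pi_{2n}W_n^+,\pi_{2n}W_n^-)&\le32k/\sqrt n,&\delta_\cut(\pi_{2n}W_n^+,\pi_{2n}W_n^-)&\ge1/10.
\end{align*}
\end{lemma}

\begin{proof}
Given a probability measure $\mu$ on $[0,1)^2$, choose a Borel map $x\mapsto(a(x),b(x))$ on $[0,1]$ with distribution $\mu$, and put
\[
w_\mu(x):=\tfrac12\big(\delta_{a(x)/2}+\delta_{(1+b(x))/2}\big),\qquad W_\mu(x,y):=\tfrac12\big(w_\mu(x)+w_\mu(y)\big).
\]
Let $\mu^\pm$ be uniform on $\{(a,b):\sigma(\hat a,\hat b)=\pm1\}$. We take $W:=W_{\lambda\times\lambda}$ and $W_n^\pm:=W_{\mu^\pm}$.

The density of $\mu^\pm$ is $(1\pm\sigma)/(1\pm\bar\sigma)$, where the mean $\bar\sigma$ of $\sigma$ satisfies $|\bar\sigma|\le4/\sqrt n\le\frac12$. By \eqref{eq:sigma}, for Borel functions with $|g|,|h|\le1$,
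\[
\Big|\int g(a)h(b)\,d\mu^\pm-\int g\int h\Big|\le\frac{16}{\sqrt n}.
\]
Let $F$ be a graph on $[k]$, decorated with arbitrary Borel functions bounded by $1$. Expanding the product over the edges writes $t(F,W_\mu)$ as a convex combination of products of $k$ integrals of the form $\int g(a)h(b)\,d\mu$ with $|g|,|h|\le1$. The weights and the functions do not depend on $\mu$. This proves both bounds on $d_k$.

Next fix a relabelling $\psi$, and let $u:=w_{\mu^+}-w_{\mu^-}\circ\psi$. The two measures $\mu^\pm$ live on different cells $(\hat a,\hat b)$. So for almost every $x$, some coordinate of $\pi_{2n}u(x)$ has modulus $\frac12$. If $f$ takes independent random signs on the $2n$ intervals, it follows that $\E|\langle f,u(x)\rangle|\ge\frac12$. Hence for some such $f$, the function $g:=\langle f,u\rangle$ has $\int|g|\ge\frac12$. The real kernel $V:=\langle f,W_n^+-W_n^-\circ\psi\rangle$ equals $\frac12(g(x)+g(y))$, and so
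\[
\frac12\le\int|g|=2V(\operatorname{sgn}g,1)-V(1,1)\int\operatorname{sgn}g\le5\|V\|_\cut .
\]
Since $f$ defines a functional of norm $1$ both on $\mc M$ and on $\ell_1^{2n}$, both bounds on $\delta_\cut$ follow.
\end{proof}

These examples can be moved to other spaces. Let $T$ be a weak-* continuous linear map from $\mc M$ or $\ell_1^n$ into $\mc Z$, with $c\|z\|\le\|Tz\|\le\|z\|$ for some $c>0$. Then $T$ maps kernels to kernels, and commutes with integration and sampling. It multiplies cut norms and cut distances by factors in $[c,1]$, and it does not increase $d_k$.

We can now show that Theorem \ref{thm:first} is close to optimal also for the cut norm alone.

\begin{prop}\label{prop:norm}
Let $e_{k,p}(\mc Z):=\sup_{\|U\|_p\le1}\E\big|\|\mc U_X\|_\cut-\|U\|_\cut\big|$ for $k\ge2$.
\begin{enumerate}
\item[($\mc A$)] If $\mc Z$ is infinite dimensional and $r$ is the supremum of its types, then $e_{k,p}(\mc Z)\ge\frac14k^{-1+1/\min\{p,r\}}$. Consequently $e_{k,p}(\mc Z)=k^{-1+1/\min\{p,r\}+o(1)}$.
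\item[($\mc B$)] For every $\mc Z$ and $k\ge2^{10}$ we have $e_{k,\infty}(\mc Z\oplus_1\R)\ge\tau_k(\mc Z)/32$.
\end{enumerate}
\end{prop}

\begin{proof}
\underline{Part ($\mc A$):} Suppose first that $p\ge r$, and let $T$ be as in (F1). If $r=1$, apply $T$ to the kernel $\pi_nU$ of Lemma \ref{le:ex1}, and let $n\to\infty$. If $r>1$, let $v$ take the images under $T$ of the $n$ basis vectors on $n$ equal intervals, and put $U(x,y):=\frac12(v(x)+v(y))$. Then $\|U\|_\cut\le n^{-1+1/r}$. When the sample points lie in distinct intervals,
\[
\|\mc U_X\|_\cut\ge\frac{k-1}{k^2}\Big\|\sum_iv(X_i)\Big\|\ge\frac14k^{-1+1/r},
\]
and we again let $n\to\infty$.

If $p<r$, use the same formula for $U$ with $v:=k^{1/p}\one_{[0,1/k]}z$, where $z$ is a unit vector. Then $\|U\|_p\le1$ and $\|U\|_\cut=k^{-1+1/p}$, while the sample vanishes with probability $(1-1/k)^k\ge\frac14$. The last claim follows from \eqref{eq:type} and Theorem \ref{thm:first}.

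\underline{Part ($\mc B$):} Let $U$ be the kernel of Section \ref{sec:firstlower} for $p=\infty$, and let $V:=(U,1)$, so that $\|V\|_\infty\le2$. Since $\int U=0$, we have $\|U(g,h)\|\le1-\int g\int h$ for $0\le g,h\le1$. Thus $\|V\|_\cut=1$, whereas $\|\mc V_X\|_\cut\ge\|\int\mc U_X\|+1-1/k$. By \eqref{eq:total}, $e_{k,\infty}(\mc Z\oplus_1\R)\ge\frac12(\tau_k(\mc Z)/8-1/k)$. Finally, $1/k\le\tau_k(\mc Z)/16$ by Lemma \ref{le:tau} ($\mc B$).
\end{proof}

\section{Proof of Theorems \ref{thm:uniform} and \ref{thm:pointwise}}\label{sec:dichotomy}

\subsection{Inverse counting}

Both theorems use the following lemma, in which regularity is assumed for only one of the two kernels. We first reduce to finitely many functionals, and then adapt the argument of \cite{Borgs}.

\begin{lemma}\label{le:inverse}
For every $\eps\in(0,1)$ and $K$ there is a $k$, independent of $Z$, with the following property. Let $U,W$ be kernels bounded by $1$, and suppose that $\|U-U_P\|_\cut\le\eps^4$ for some $P$ with at most $K$ classes. If $d_k(U,W)\le1/k$, then $\delta_\cut(U,W)\le19\eps$.
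\end{lemma}

\begin{proof}
The step functions $(U_P)_f$ with $f\in B$ are described by points of $[-1,1]^{K^2}$. Cutting this cube into boxes of side at most $\eps^4$, we find $f_1,\ldots,f_n\in B$, with $n=n(\eps,K)$, such that every $f\in B$ satisfies $\|U_f-U_{f_i}\|_\cut\le3\eps^4$ for some $i$.

The same functionals also serve for $W$. Indeed, real kernels $V$ bounded by $1$ satisfy $\|V\|_\cut^4\le t(C_4,V)\le4\|V\|_\cut$, see \cite[Lemma 8.12]{Lovasz}. Decorate every edge of $C_4$ with $f':=(f-f_i)/2\in B$. If $k\ge\max\{4,\eps^{-4}\}$, then
\[
\|W_{f'}\|_\cut^4\le t(C_4,U_{f'})+1/k\le7\eps^4,
\]
and so $\|W_f-W_{f_i}\|_\cut\le4\eps$. Consequently
\[
\delta_\cut(U,W)\le7\eps+\delta_\cut(U',W'),
\]
where $U':=(U_{f_i})_{i\le n}$ and $W':=(W_{f_i})_{i\le n}$ take values in the unit ball of $\ell_\infty^n=(\ell_1^n)^*$.

Take an $l$-sample of $U'$ and round it as follows. Each entry $z$ above the diagonal is independently replaced by $\pm n$ times the $i$-th basis vector with probability $(1\pm z_i)/(2n)$, and the result is reflected in the diagonal. The rounded entry has mean $z$. By Hoeffding's inequality and a union bound over the $n4^l$ choices of a coordinate and a rectangle, the rounding error has expected cut norm $O_n(l^{-1/2})$. By Theorem \ref{thm:second}, we can thus choose $l=l(\eps,n)$ so that the rounded sample has expected cut distance at most $2\eps$ from $U'$. This distance is then at most $6\eps$ with probability at least $\frac23$. The same holds for $W'$.

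Put $L:=\binom l2$. The rounded sample has $(2n)^L$ possible outcomes. The probability of each is $(2n)^{-L}$ times a signed sum of $2^L$ densities $t(F,U)$ with $F$ on $[l]$. Hence the distributions of the two rounded samples are at total variation distance at most $2^Ld_l(U,W)$. This is less than $\frac13$ if $k>\max\{l,3\cdot2^L\}$. Some outcome is then within $6\eps$ of both $U'$ and $W'$, so $\delta_\cut(U',W')\le12\eps$.
\end{proof}

\subsection{Uniform bounds}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
If (1) holds, then $\tau_m(Z)\to0$ by \eqref{eq:type}. So (3) follows from Theorem \ref{thm:second}, and (4) from Theorem \ref{thm:regularity}. Moreover, (3) implies (2) by \eqref{eq:chain}, and (4) implies (5) by Lemma \ref{le:inverse}.

It remains to show that (2) and (5) fail when (1) does. In that case, by (F1), the space $\mc Z$ has no type greater than $1$, and contains every $\ell_1^n$ with distortion at most $2$. Proposition \ref{prop:norm} ($\mc A$) shows that the supremum in (2) is at least $\frac14$ for all $k\ge2$. By Lemma \ref{le:ex2}, the images in $\mc Z$ of the kernels $\pi_{2n}W_n^\pm$ are at cut distance at least $\frac1{20}$ from each other, while for each $k$ their $d_k$-distance tends to $0$ as $n\to\infty$. This contradicts (5).
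\end{proof}

\subsection{Individual kernels}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
Assume (1). The unit ball $\Omega$ of $\mc Z$ is compact and metrizable in the weak-* topology, and we view $B$ as a family of continuous functions on $\Omega$. By (F2), every sequence in $B$ has a subsequence that converges pointwise on $\Omega$. By dominated convergence, $B$ is totally bounded in $L^1(\mu)$ for every probability measure $\mu$ on $\Omega$.

This has two consequences for a kernel $U$ bounded by $1$, and so by scaling for every bounded kernel. First, taking for $\mu$ the distribution of $U$, we see that $\{U_f:f\in B\}$ is totally bounded in $L^1([0,1]^2)$. Averaging over the dyadic partitions $P_n$ converges to the identity uniformly on such a set. Hence
\[
\|U-U_{P_n}\|_\cut\le\sup_{f\in B}\|U_f-(U_f)_{P_n}\|_1\to0 .
\]
Second, for fixed $y$ we may apply (F4) to $\zeta_i:=\xi_iU(X_i,y)$. This gives $\|\frac1k\sum\xi_iU(X_i,y)\|\to0$ almost surely, and so $R_k(U)\to0$ by dominated convergence.

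The second consequence applies to $U-U_{P_n}$ as well. Letting first $k$ and then $n$ tend to infinity in Lemma \ref{le:three}, we get $\E\,\delta_\cut(U,\mc U_X)\to0$. By Theorem \ref{thm:conc} and the Borel--Cantelli lemma, $\delta_\cut(U,\mc U_X)\to0$ almost surely. Thus (3) and (4) hold for bounded kernels.

A general kernel can be truncated: given $\eps>0$, write $U=W+V$ with $W$ bounded and $\|V\|_1\le\eps$. Then $\|U-U_P\|_\cut\le\|W-W_P\|_\cut+2\eps$, which gives (4). The strong law of large numbers for U-statistics, applied to the real function $\|V(x,y)\|$, shows that $\|\mc V_X\|_1\to\|V\|_1$ almost surely. Hence $\limsup_k\delta_\cut(U,\mc U_X)\le2\eps$ almost surely, which gives (3).

Next, (3) implies (2) by \eqref{eq:chain}, and (4) implies (5) by \eqref{eq:counting} and Lemma \ref{le:inverse}.

Suppose finally that (1) fails. By (F3) there is a surjection $Z\to C[0,1]$ of norm $1$. Its adjoint $T:\mc M\to\mc Z$ is weak-* continuous, and by the open mapping theorem $c\|z\|\le\|Tz\|\le\|z\|$ for some $c>0$. Let $U$ be the kernel of Lemma \ref{le:ex1}, with $n$ so large that $4/\sqrt n<c$. Then $\|TU\|_\cut<c$, while the cut norms of the samples of $TU$ almost surely have lower limit at least $c$. So (2) fails. By Lemma \ref{le:ex2}, both sequences $TW_n^+$ and $TW_n^-$ converge to $TW$ in every $d_k$, but $\delta_\cut(TW_n^+,TW_n^-)\ge c/10$ for all $n$. So (5) fails too.
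\end{proof}

\begin{thebibliography}{99}

\bibitem{ADW} R. Abraham, J.-F. Delmas, J. Weibel, \emph{Probability-graphons: limits of large dense weighted graphs}, arXiv:2312.15935.

\bibitem{Alon} N. Alon, W. Fernandez de la Vega, R. Kannan, M. Karpinski, \emph{Random sampling and approximation of MAX-CSPs}, J. Comput. System Sci. 67 (2003), 212--243.

\bibitem{Assouad} P. Assouad, \emph{Densit\'e et dimension}, Ann. Inst. Fourier 33 (1983), 233--282.

\bibitem{vBE} B. von Bahr, C.-G. Esseen, \emph{Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$}, Ann. Math. Statist. 36 (1965), 299--303.

\bibitem{BW} X. Bei, W. Wu, \emph{The optimizer's windfall: bounding hindsight gain under random restrictions}, arXiv:2611.03468.

\bibitem{BK} I. Bender, R. Krauthgamer, \emph{Optimal sample complexity for Max-Cut}, arXiv:2611.03205.

\bibitem{BCCZ} C. Borgs, J. T. Chayes, H. Cohn, Y. Zhao, \emph{An $L^p$ theory of sparse graph convergence I}, Trans. Amer. Math. Soc. 372 (2019), 3019--3062.

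\bibitem{Borgs} C. Borgs, J. T. Chayes, L. Lov\'asz, V. T. S\'os, K. Vesztergombi, \emph{Convergent sequences of dense graphs I}, Adv. Math. 219 (2008), 1801--1851.

\bibitem{CF} D. Conlon, J. Fox, \emph{Bounds for graph regularity and removal lemmas}, Geom. Funct. Anal. 22 (2012), 1191--1256.

\bibitem{DJT} J. Diestel, H. Jarchow, A. Tonge, \emph{Absolutely Summing Operators}, Cambridge University Press, 1995.

\bibitem{DKK} P. Dodos, V. Kanellopoulos, Th. Karageorgos, \emph{Szemer\'edi's regularity lemma via martingales}, Electron. J. Combin. 23 (2016).

\bibitem{FKK} P. T. Fekete, D. Kunszenti-Kov\'acs, \emph{The cut norm and Sampling Lemmas for unbounded kernels}, arXiv preprint, 2022.

\bibitem{FK} A. Frieze, R. Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica 19 (1999), 175--220.

\bibitem{vH} R. van Handel, \emph{The universal Glivenko--Cantelli property}, Probab. Theory Related Fields 155 (2013), 911--934.

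\bibitem{James} R. C. James, \emph{Nonreflexive spaces of type 2}, Israel J. Math. 30 (1978), 1--13.

\bibitem{KV} O. Klopp, N. Verzelen, \emph{Optimal graphon estimation in cut distance}, Probab. Theory Related Fields 174 (2019), 1033--1090.

\bibitem{KKLSz} D. Kunszenti-Kov\'acs, L. Lov\'asz, B. Szegedy, \emph{Multigraph limits, unbounded kernels, and Banach space decorated graphs}, J. Funct. Anal. 282 (2022), 109284.

\bibitem{KW} S. Kwapie\'n, W. A. Woyczy\'nski, \emph{Random Series and Stochastic Integrals: Single and Multiple}, Birkh\"auser, 1992.

\bibitem{LO} R. Lata{\l}a, K. Oleszkiewicz, \emph{On the best constant in the Khinchin--Kahane inequality}, Studia Math. 109 (1994), 101--104.

\bibitem{LT} M. Ledoux, M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{Lovasz} L. Lov\'asz, \emph{Large Networks and Graph Limits}, American Mathematical Society, 2012.

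\bibitem{LSz} L. Lov\'asz, B. Szegedy, \emph{Szemer\'edi's lemma for the analyst}, Geom. Funct. Anal. 17 (2007), 252--270.

\bibitem{MP} B. Maurey, G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. 58 (1976), 45--90.

\bibitem{Pel} A. Pe{\l}czy\'nski, \emph{On Banach spaces containing $L_1(\mu)$}, Studia Math. 30 (1968), 231--246.

\bibitem{Pisier} G. Pisier, \emph{Martingales in Banach Spaces}, Cambridge University Press, 2016.

\bibitem{Rio} E. Rio, \emph{Moment inequalities for sums of dependent random variables under projective conditions}, J. Theoret. Probab. 22 (2009), 146--163.

\bibitem{Ros} H. P. Rosenthal, \emph{A characterization of Banach spaces containing $\ell^1$}, Proc. Nat. Acad. Sci. U.S.A. 71 (1974), 2411--2413.

\bibitem{RV} M. Rudelson, R. Vershynin, \emph{Sampling from large matrices: an approach through geometric functional analysis}, J. ACM 54 (2007), Article 21.

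\end{thebibliography}

\end{document}
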